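\documentclass[11pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Serre's conditions and the K\"onig defect]
{Serre's conditions and Cohen-Macaulay clutters of arbitrary K\"onig defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a clutter whose covering number exceeds its matching number by $k$. We call $k$ the K\"onig defect of $\C$. For all $k$ and $r$ we characterize when $\C$ is unmixed and satisfies Serre's condition $(S_r)$, by a test on sets of edges whose size is bounded in terms of $k+r$. The case $k=0$, $r=1$ is the unmixedness criterion of Morey, Reyes and Villarreal. For $k=0$ and any $r$, the test involves only two edges and can be written with colon ideals. If $k\leq 1$, all Serre conditions and the Cohen-Macaulay property are independent of the field, and this fails for every $k\geq 2$. We then show that if the edges have at most $d$ vertices, a single condition $(S_r)$, with $r$ of order $(k+1)^{d-1}$, implies that $\C$ is Cohen-Macaulay. This order of growth is optimal for every $d\geq2$. For fixed $d$ and $k$ this gives a polynomial time Cohen-Macaulay test. With no bound on $d$, the problem is coNP-hard already for $k=1$.
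\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a set of $n$ vertices. By a {\it clutter\/} $\C$ on $X$ we mean a non-empty family of non-empty, pairwise incomparable subsets of $X$, its {\it edges}. Fix a field $K$, put $R=K[X]$, and write $x_f=\prod_{x\in f}x$ for $f\subset X$. The monomials $x_f$ with $f\in\C$ generate the {\it edge ideal\/} $I(\C)$. Its Stanley-Reisner complex $\Delta_\C$ consists of the subsets of $X$ that contain no edge. A {\it vertex cover\/} is a set that meets every edge. The least size $\tau$ of a vertex cover is the height of $I(\C)$, and $\C$ is {\it unmixed\/} if every minimal vertex cover has size $\tau$.

A {\it matching\/} is a set of pairwise disjoint edges. If $\nu$ is the largest size of a matching, we call $\tau-\nu\geq0$ the {\it K\"onig defect\/} of $\C$. Defect zero is the {\it K\"onig property}. A matching with $\tau$ edges that covers $X$ is a {\it perfect matching of K\"onig type}. Every unmixed clutter of defect zero has one, once the vertices that lie in no edge are discarded \cite[Lemma~2.3]{MRV}.

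A Noetherian ring $A$ satisfies Serre's condition $(S_r)$ if ${\rm depth}\,A_\mathfrak{p}\geq\min\{r,\dim A_\mathfrak{p}\}$ for every prime $\mathfrak{p}$. For $r\geq1$ we say that $\C$ {\it satisfies\/} $(S_r)$ over $K$ if $\C$ is unmixed and $R/I(\C)$ satisfies $(S_r)$. With this convention $(S_1)$ means that $\C$ is unmixed, and $\C$ is Cohen-Macaulay if and only if it satisfies $(S_r)$ for all $r$.

Morey, Reyes and Villarreal \cite[Theorem~2.9]{MRV} proved that a clutter with a perfect matching $e_1,\ldots,e_g$ of K\"onig type is unmixed if and only if $(f\setminus\{x\})\cup(f'\setminus\{y\})$ contains an edge whenever $f\neq f'$ are edges and $x\in f$, $y\in f'$ are distinct vertices of one $e_i$. An equivalent condition is that $(I(\C)^2\colon x_{e_i})=I(\C)$ for all $i$. Our purpose is to extend this theorem to every Serre condition, to remove the hypothesis on the matching, and to determine how the theory changes as the defect grows.

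The general criterion is proved in Section~\ref{sec-serre}. Let $e_1,\ldots,e_m$, $m\geq 1$, be any matching of $\C$. Choose a partition $B_1,\ldots,B_m$ of $X$ with $e_i\subset B_i$, and for $W\subset X$ set
$$
q(W)=|W|-|\{i\mid W\cap B_i\neq\emptyset\}|.
$$
For disjoint sets $W,T\subset X$, let $\N(W,T)$ be the following simplicial complex. Its faces are the sets of edges of $\C$ whose union lies in $W\cup T$ and contains none of the non-empty sets $W\cap B_i$.

\medskip

\noindent{\bf Theorem~\ref{main}.} Let $k=\tau-m$ and $r\geq1$. The following are equivalent:
\begin{itemize}
\item[(a)] $\C$ satisfies $(S_r)$ over $K$.
\item[(b)] $\rH_k(\N(W,T);K)=0$ for all disjoint $W,T\subset X$ with $q(W)\leq k+r$.
\item[(c)] Condition (b) holds for the pairs with $|W|\leq 2(k+r)$ and $T=U\setminus W$, where $U$ is a union of at most $3^{k+r}$ edges.
\end{itemize}

\medskip

For fixed $k$ and $r$ this is a polynomial time test. Some dependence on $k$ is to be expected, since recognizing unmixed graphs is coNP-complete \cite{CS,SS}. The case $r=1$ is close to a criterion of Boros, Gurvich and Hammer \cite{BGH} (see Remark~\ref{r=1}), and for graphs it is close to a result of Cappelle and Rautenbach \cite{CR}. The new content lies in the range $r\geq2$.

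Section~\ref{sec-small} treats defects zero and one. Much is known about the Cohen-Macaulay property in defect zero. For graphs it is characterized in \cite{HH,CRT,CCR}, and it is equivalent to $(S_2)$, see \cite{HYZ,CRT,MuT}. Herzog, Hibi and Moradi \cite{HHM} showed that for monomial ideals of K\"onig type it does not depend on $K$, and that it is equivalent to the unmixedness of a family of ideals obtained by identifying variables. In Theorem~\ref{konig} we describe each condition $(S_r)$ in defect zero, by a condition on two edges and by colon ideals. Theorem~\ref{defect-one} gives a combinatorial criterion in defect one. It follows that $(S_r)$ is independent of the field for all clutters of defect $k$ exactly when $k\leq1$ or $r\leq2$ (Corollary~\ref{fields}). For square-free ideals this contains the field independence proved in \cite{HHM}, and also the case of height two, which is known from \cite{Fro,ER}. We also remove the hypothesis on $3$-cycles from the shellability theorem of \cite{MRV} (Corollary~\ref{cycles}), and we show that recognizing Cohen-Macaulay clutters of defect one is coNP-hard (Proposition~\ref{hard}).

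In Section~\ref{sec-bounded} we ask how many Serre conditions are needed to reach the Cohen-Macaulay property. Let $r(d,k)$ be the least $r$ such that, over every field, $(S_r)$ implies the Cohen-Macaulay property for all clutters of K\"onig defect at most $k$ whose edges have at most $d$ vertices. The results on graphs quoted above say that $r(2,0)=2$. In general it is not clear a priori that $r(d,k)$ exists, because the dimension and the height are unbounded in this class.

\medskip

\noindent{\bf Theorem~\ref{threshold}.} For all $d\geq2$ and $k\geq0$,
$$
\left(\frac{k+1}{3d}\right)^{d-1}\leq r(d,k)\leq\left(d^6(k+1)\right)^{d-1}.
$$
Moreover $r(d,0)=d$ and $k+2\leq r(2,k)\leq12k+13$.

\medskip

The upper bound adapts to homology classes two tools from the theory of hypergraph transversals: the sunflowers of Erd\H{o}s and Rado \cite{ErR}, and the crown reduction used by Abu-Khzam \cite{AK} for hitting sets. As a consequence, Cohen-Macaulay graphs of bounded K\"onig defect can be recognized in polynomial time (Corollary~\ref{poly-cm}). The theorem determines the order of $r(d,k)$ for each $d$, but we have not found its exact value when $k\geq1$ (Question~\ref{exact}).

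\section{Serre's conditions for clutters with a matching}\label{sec-serre}

Homology is reduced and has coefficients in $K$. The void complex, which has no faces, has zero homology, whereas $\rH_{-1}(\{\emptyset\})=K$. The link of a non-face is void. We use the following form of Reisner's criterion.

\begin{theorem}[\cite{Rei,Ter}]\label{reisner}
Let $\Delta$ be a pure simplicial complex and let $r\geq1$. Its Stanley-Reisner ring satisfies $(S_r)$ if and only if $\rH_j(\lk_\Delta\sigma)=0$ for all $\sigma\in\Delta$ and all $j<\min\{r-1,\dim\lk_\Delta\sigma\}$.
\end{theorem}

Hence a clutter $\C$ satisfies $(S_r)$ if and only if
\begin{equation}\label{eq-serre}
\rH_j(\lk_{\Delta_\C}\sigma)=0\ \mbox{ for all }\sigma\mbox{ and all }j<\min\{r-1,\ n-\tau-|\sigma|-1\}.
\end{equation}
Indeed, the case $j=-1$ of (\ref{eq-serre}) says that $\Delta_\C$ is pure.

\begin{definition}
A {\it frame\/} is a partition of a finite set $Y$ into non-empty {\it blocks}. Its {\it sphere\/} $\Sigma$ is the complex of all subsets of $Y$ that contain no block. A {\it framed complex\/} is a frame together with a subcomplex $\Gamma$ of $\Sigma$. We write $q=q(\Gamma)$ for $|Y|$ minus the number of blocks, and we set
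$$
D_\varepsilon(\Gamma)=\rH_{q-\varepsilon-1}(\Gamma).
$$
\end{definition}

The complex $\Sigma$ is the join of the boundaries of the simplices spanned by the blocks, so it is a sphere of dimension $q-1$. Thus $D_\varepsilon(\Gamma)=0$ unless $0\leq\varepsilon\leq q$. Removing a block of size one from the frame changes none of $\Sigma$, $\Gamma$, $q$, and we do so freely.

\begin{definition}
Let $\Gamma$ be a framed complex and let $W,T\subset Y$ be disjoint. The non-empty intersections of $W$ with the blocks form a frame on $W$, whose sphere we denote by $\Sigma_W$. The framed complex
$$
\Gamma[W,T]=\{F\in\Sigma_W\mid F\cup T\in\Gamma\}
$$
is called a {\it section\/} of $\Gamma$.
\end{definition}

There are two basic sections. For $\sigma\in\Sigma$, the {\it link\/} $\Gamma/\sigma=\Gamma[Y\setminus\sigma,\sigma]$ is $\lk_\Gamma\sigma$, and $q(\Gamma/\sigma)=q-|\sigma|$. If $v$ lies in a block $b$ with $|b|\geq2$, the {\it cut\/} $\Gamma|v=\Gamma[Y\setminus\{v\},\emptyset]$ consists of the faces that contain neither $v$ nor $b\setminus\{v\}$, and $q(\Gamma|v)=q-1$. Links and cuts of sections are again sections, since
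$$
\Gamma[W,T]/\sigma=\Gamma[W\setminus\sigma,T\cup\sigma]\quad\mbox{and}\quad\Gamma[W,T]|v=\Gamma[W\setminus\{v\},T].
$$
Conversely, a non-void section $\Gamma[W,T]$ is obtained from $\Gamma/T$ by cutting the vertices outside $W$ one at a time. A block disjoint from $W$ is cut down to one vertex and then removed.

\begin{lemma}\label{les}
Let $v$ lie in a block $b$ with $|b|\geq2$, and set $u=b\setminus\{v\}$. For every $\varepsilon$ there is an exact sequence
$$
D_{\varepsilon-1}(\Gamma|v)\to D_\varepsilon(\Gamma)\to D_\varepsilon(\Gamma/v)\oplus D_\varepsilon(\Gamma/u)\to D_\varepsilon(\Gamma|v)\to D_{\varepsilon+1}(\Gamma).
$$
\end{lemma}

\begin{proof}
Since $b$ is not a face, every face of $\Gamma$ outside $\Gamma|v$ contains exactly one of $\{v\}$ and $u$. Hence the chain complex of the pair $(\Gamma,\Gamma|v)$ is the direct sum of the chain complexes of $\Gamma/v$ and $\Gamma/u$, shifted by $1$ and by $|u|$ respectively. The displayed sequence is the long exact sequence of this pair.
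\end{proof}

\begin{proposition}\label{reduction}
Let $\Gamma$ be a framed complex, $k\geq0$ and $r\geq1$. The following are equivalent:
\begin{itemize}
\item[(i)] $D_\varepsilon(\Lambda)=0$ for every link $\Lambda$ of $\Gamma$ and every $\varepsilon>k$ with $q(\Lambda)<\varepsilon+r$.
\item[(ii)] $D_\varepsilon(\Lambda)=0$ for every section $\Lambda$ of $\Gamma$ and every $\varepsilon>k$ with $q(\Lambda)<\varepsilon+r$.
\item[(iii)] $D_{k+1}(\Lambda)=0$ for every section $\Lambda$ of $\Gamma$ with $q(\Lambda)\leq k+r$.
\end{itemize}
\end{proposition}

\begin{proof}
Condition (ii) includes (i) and (iii).

(i) $\Rightarrow$ (ii): Property (i) is inherited by links, so it suffices to show that it is inherited by cuts. A link of $\Gamma|v$ has the form $(\Gamma|v)/\sigma=\Lambda|v$, where $\Lambda=\Gamma/\sigma$. Suppose that $\varepsilon>k$ and $q(\Lambda)-1<\varepsilon+r$, and apply Lemma~\ref{les} to $\Lambda$. By (i) the spaces $D_\varepsilon(\Lambda/v)$, $D_\varepsilon(\Lambda/u)$ and $D_{\varepsilon+1}(\Lambda)$ vanish. Hence $D_\varepsilon(\Lambda|v)=0$.

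(iii) $\Rightarrow$ (ii): We use induction on $q(\Lambda)$. The case $\varepsilon=k+1$ is (iii), and the case $q(\Lambda)=0$ is trivial. Otherwise $\varepsilon-1>k$ and there is a vertex $v$ in a block of $\Lambda$ of size at least two. By induction $D_{\varepsilon-1}(\Lambda|v)$, $D_\varepsilon(\Lambda/v)$ and $D_\varepsilon(\Lambda/u)$ vanish. Lemma~\ref{les} gives $D_\varepsilon(\Lambda)=0$.
\end{proof}

\begin{lemma}\label{translate}
Suppose that $\Delta_\C$ is a framed complex, for some frame with $q=n-\tau+k$. Then $\C$ satisfies $(S_r)$ if and only if $\Delta_\C$ satisfies the conditions of Proposition~\ref{reduction}.
\end{lemma}

\begin{proof}
Write $j=q-|\sigma|-\varepsilon-1$. Then $j<n-\tau-|\sigma|-1$ means that $\varepsilon>k$, and $j<r-1$ means that $q-|\sigma|<\varepsilon+r$. Thus (\ref{eq-serre}) is condition (i).
\end{proof}

Now let $e_1,\ldots,e_m$ be a matching of $\C$, and let $B_1,\ldots,B_m$ be a partition of $X$ with $e_i\subset B_i$. No $B_i$ is a face of $\Delta_\C$. So $\Delta_\C$ is a framed complex with blocks $B_i$ and $q=n-m$, and $q(\Delta_\C[W,T])=q(W)$.

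\begin{lemma}\label{nerve}
$\dim_KD_\varepsilon(\Delta_\C[W,T])=\dim_K\rH_{\varepsilon-1}(\N(W,T))$ for all $\varepsilon$.
\end{lemma}

\begin{proof}
Set $\Lambda=\Delta_\C[W,T]$ and $\N=\N(W,T)$. If $T$ contains an edge, then $\Lambda$ is void and $\N$ is a cone. Otherwise $f\cap W$ is a non-empty face of $\Sigma_W$ for each vertex $f$ of $\N$, and the space $|\Sigma_W|\setminus|\Lambda|$ is the union of the open stars of these faces. An intersection of such open stars is the open star of the union of the faces if this union lies in $\Sigma_W$, and is empty if not. Open stars are contractible, so by the nerve theorem \cite{Bjo} the space $|\Sigma_W|\setminus|\Lambda|$ is homotopy equivalent to $\N$. Alexander duality in the sphere $\Sigma_W$, of dimension $q(W)-1$, gives $\rH_{q(W)-\varepsilon-1}(\Lambda)\cong\rH^{\varepsilon-1}(\N)$.
\end{proof}

\begin{theorem}\label{main}
Let $\C$ be a clutter with a matching $e_1,\ldots,e_m$, $m\geq1$, and a partition $B_1,\ldots,B_m$ as above. Let $k=\tau-m$ and $r\geq1$. The following are equivalent:
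\begin{itemize}
\item[(a)] $\C$ satisfies $(S_r)$ over $K$.
\item[(b)] $\rH_k(\N(W,T);K)=0$ for all disjoint $W,T\subset X$ with $q(W)\leq k+r$.
\item[(c)] Condition {\rm (b)} holds for the pairs with $|W|\leq 2(k+r)$ and $T=U\setminus W$, where $U$ is a union of at most $3^{k+r}$ edges.
\end{itemize}
\end{theorem}

\begin{proof}
(a) $\Leftrightarrow$ (b): By Lemma~\ref{nerve}, condition (b) is condition (iii) of Proposition~\ref{reduction}. Now apply Lemma~\ref{translate}.

(b) $\Rightarrow$ (c): This is clear.

(c) $\Rightarrow$ (b): By Lemma~\ref{nerve} it suffices to obtain each section $\Delta_\C[W,T]$ with $q(W)\leq k+r$ from a pair as in (c). We may remove from $W$ its blocks of size one. If the remaining blocks have sizes $s_i\geq2$, then $|W|\leq2q(W)$, and the number of faces of $\Sigma_W$ is
$$
\prod_i(2^{s_i}-1)\leq\prod_i3^{s_i-1}=3^{q(W)}.
$$
For each face of $\Sigma_W$ of the form $f\cap W$, with $f$ an edge contained in $W\cup T$, choose one such edge. Let $U$ be the union of the chosen edges. Then $U\setminus W\subset T$. If $F\in\Sigma_W$ and $F\cup T$ contains an edge, then $F\cup(U\setminus W)$ contains a chosen edge. Hence $\Delta_\C[W,T]=\Delta_\C[W,U\setminus W]$.
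\end{proof}

\begin{corollary}\label{poly-serre}
Fix $K$, $k$ and $r$. Given a clutter and a non-empty matching with $\tau-k$ edges, one can decide in polynomial time whether the clutter satisfies $(S_r)$.
\end{corollary}

\begin{proof}
There are polynomially many pairs in (c). By Lemma~\ref{nerve}, each is tested on a complex with at most $2(k+r)$ vertices.
\end{proof}

\begin{remark}\label{r=1}
Let $r=1$, and let $W$ have no blocks of size one. Then (b) fails for $(W,T)$ exactly when $q(W)=k+1$ and $\Delta_\C[W,T]=\{\emptyset\}$. The latter says that $T$ contains no edge, while $T\cup\{w\}$ contains an edge for every $w\in W$. Such a $T$ exists if and only if $W$ lies in a minimal vertex cover, which is the criterion of \cite{BGH}.
\end{remark}

\section{Clutters of K\"onig defect at most one}\label{sec-small}

Let $\C$ have a perfect matching $e_1,\ldots,e_g$ of K\"onig type. A {\it pairing\/} is a family $P$ of two-element sets such that each lies in some $e_i$ and no two lie in the same $e_i$. Let $\C_P$ be the set of edges of $\C$ that contain no member of $P$, and let $I_P$ be its edge ideal. In particular $I_\emptyset=I(\C)$.

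\begin{theorem}\label{konig}
Let $\C$ be a clutter with a perfect matching $e_1,\ldots,e_g$ of K\"onig type, and let $r\geq1$. The following are equivalent:
\begin{itemize}
\item[(a)] $\C$ satisfies $(S_r)$ over $K$.
\item[(b)] Let $\{x_1,y_1\},\ldots,\{x_s,y_s\}$ be a pairing with $1\leq s\leq r$, and let $f,f'$ be edges with $x_\ell\in f\setminus f'$ and $y_\ell\in f'\setminus f$ for all $\ell$. Then $(f\cup f')\setminus\{x_1,y_1\}$ contains an edge that contains none of the $s$ pairs.
\item[(c)] $(I_P^2\colon x_{e_i})=I_P$ for every pairing $P$ with $|P|<r$ and every $e_i\in\C_P$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{main} with $B_i=e_i$ and $k=0$. It says that (a) holds if and only if $\N(W,T)$ has at most one connected component whenever $q(W)\leq r$.

(a) $\Rightarrow$ (b): Let $W$ be the union of the pairs and let $T=(f\cup f')\setminus W$. Then $q(W)=s$, and $f,f'$ are vertices of $\N(W,T)$. On a path from $f$ to $f'$, let $h$ be the first vertex with $x_1\notin h$. Its predecessor contains $x_1$ and is adjacent to $h$, so $y_1\notin h$. Thus $h$ is the required edge.

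(b) $\Rightarrow$ (a): Suppose that $q(W)\leq r$ and that $f,f'$ lie in different components of $\N(W,T)$. Choose them with $f\cup f'$ minimal. Since they are not adjacent, the set $J$ of all $i$ with $\emptyset\neq W\cap e_i\subset f\cup f'$ is non-empty. Say $1\in J$. For $i\in J$ pick $x_i\in(W\cap e_i)\setminus f'$ and $y_i\in(W\cap e_i)\setminus f$. Then $x_i\in f$ and $y_i\in f'$. In particular $|W\cap e_i|\geq2$, so $|J|\leq q(W)\leq r$. Let $h$ be the edge given by (b). It contains no non-empty set $W\cap e_i$, so it is a vertex of $\N(W,T)$. Both $f\cup h$ and $f'\cup h$ are proper subsets of $f\cup f'$. By minimality $h$ lies in the component of $f$ and in that of $f'$, a contradiction.

(b) $\Rightarrow$ (c): Suppose that a minimal vertex cover $C$ of $\C_P$ contains two vertices $x,y$ of $e_i$. There are $f,f'\in\C_P$ with $f\cap C=\{x\}$ and $f'\cap C=\{y\}$. Each member of $P$ that lies in $f\cup f'$ has one vertex in $f\setminus f'$ and one in $f'\setminus f$. Applying (b) to $\{x,y\}$ together with these members, we get an edge of $\C_P$ that misses $C$, which is impossible. Hence every minimal prime $\mathfrak{p}$ of $I_P$ contains exactly one variable of $e_i$, and so $(\mathfrak{p}^2\colon x_{e_i})=\mathfrak{p}$. Intersecting over all $\mathfrak{p}$ gives $(I_P^2\colon x_{e_i})\subset I_P$. The reverse inclusion holds because $x_{e_i}\in I_P$.

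(c) $\Rightarrow$ (b): Let $P$ consist of the pairs with $\ell\geq2$, and let $\{x_1,y_1\}\subset e_i$. Then $f,f',e_i\in\C_P$. The monomial $x_fx_{f'}/(x_1y_1)$ lies in $(I_P^2\colon x_{e_i})=I_P$, and its support is $(f\cup f')\setminus\{x_1,y_1\}$.
\end{proof}

For $r=1$ we recover the equivalence of (a), (b) and (e) in \cite[Theorem~2.9]{MRV}. Condition (b) resembles the circuit elimination axiom for oriented matroids. Subsets of cubes and of other Cartesian products are studied, with operations similar to our links and cuts, in the theory of lopsided or ample sets \cite{Law,CM}.

\begin{corollary}\label{rd0}
$r(d,0)=d$ for all $d\geq2$.
\end{corollary}

\begin{proof}
Let $\C$ have defect zero and edges of size at most $d$, and suppose that it satisfies $(S_d)$. By \cite[Lemma~2.3]{MRV} we may assume that it has a perfect matching of K\"onig type. In Theorem~\ref{konig}(b) one always has $s\leq|f|\leq d$. Hence $\C$ satisfies $(S_r)$ for all $r$.

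For the lower bound, take the edges $e_i=\{x_i,y_i\}$ for $1\leq i\leq d$, together with $f=\{x_1,\ldots,x_d\}$ and $f'=\{y_1,\ldots,y_d\}$. The set $\{x_1,y_2,\ldots,y_d\}$ is a vertex cover, so the matching is of K\"onig type. Only $f$ and $f'$ can occur as the two edges in (b). That condition holds for $s<d$, using an $e_i$ outside the pairing, and it fails for $s=d$.
\end{proof}

As in \cite{MRV}, a {\it $4$-cycle\/} consists of four vertices and four edges such that each of the edges contains exactly two of the vertices, and each of the vertices lies in exactly two of the edges. Part (a) below is known for graphs \cite{CRT,CCR}. Part (b) was proved in \cite[Theorem~2.15]{MRV} for clutters with no cycles of length $3$ or $4$.

\begin{corollary}\label{cycles}
Let $\C$ be an unmixed clutter with a perfect matching $e_1,\ldots,e_g$ of K\"onig type.
\begin{itemize}
\item[(a)] If no $4$-cycle uses two of the $e_i$, then $\C$ is Cohen-Macaulay.
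\item[(b)] If no $4$-cycle uses any of the $e_i$, then $\Delta_\C$ is pure shellable.
\end{itemize}
\end{corollary}

\begin{proof}
(a) If $s\geq2$ in Theorem~\ref{konig}(b), then $x_1,y_1,x_2,y_2$ form a $4$-cycle with $f$, $f'$ and two of the $e_i$. So only $s=1$ occurs, and $(S_1)$ implies $(S_r)$ for all $r$.

(b) By \cite[Theorem~2.16]{MRV}, $\Delta_\C$ is pure shellable if for each $i$ the sets $f\cap e_i$, $f\in\C$, form a chain. Suppose instead that $x\in f\setminus f'$ and $y\in f'\setminus f$ lie in $e_i$.

We claim that no edge $h$ lies in $(f\cup e_i)\setminus\{x\}$. Otherwise choose one with $h\setminus f$ minimal. Since $h\not\subset f$, there is $w\in h\setminus f\subset e_i$. Theorem~\ref{konig}(b) with $s=1$ gives an edge inside $(f\cup h)\setminus\{x,w\}$, against minimality. By symmetry no edge lies in $(f'\cup e_i)\setminus\{y\}$.

By Theorem~\ref{konig}(b) there is an edge $h\subset(f\cup f')\setminus\{x,y\}$. By the claim it contains vertices $v\in f'\setminus(f\cup e_i)$ and $u\in f\setminus(f'\cup e_i)$. Then $x,y,u,v$ and $e_i,f,f',h$ form a $4$-cycle, a contradiction.
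\end{proof}

We turn to defect one. Let $\chi$ denote the ordinary Euler characteristic. For the complex $\{\emptyset\}$, both $\chi$ and the number of components are zero.

\begin{theorem}\label{defect-one}
In the setting of Theorem~\ref{main}, let $k=1$. Then $\C$ satisfies $(S_r)$ over $K$ if and only if $\chi(\N(W,T))$ equals the number of connected components of $\N(W,T)$ for all disjoint $W,T$ with $q(W)\leq r+1$.
\end{theorem}

\begin{proof}
$\Rightarrow$) Let $q(W)\leq r+1$. By Lemma~\ref{translate} and Proposition~\ref{reduction}(ii) we have $D_\varepsilon(\Delta_\C[W,T])=0$ for all $\varepsilon\geq2$. By Lemma~\ref{nerve}, the complex $\N(W,T)$ has no homology in positive degrees.

$\Leftarrow$) Suppose that $(S_r)$ fails. Choose a section $\Lambda=\Delta_\C[W,T]$ with $D_2(\Lambda)\neq0$ and with $q(W)$ least. Then $2\leq q(W)\leq r+1$. We claim that $D_\varepsilon(\Lambda)=0$ for $\varepsilon\geq3$. This is clear if $q(W)=2$. Otherwise condition (iii) of Proposition~\ref{reduction} holds with $q(W)-2$ in place of $r$, and condition (ii) gives the claim. Thus $\rH_1(\N(W,T))\neq0$ and all higher homology vanishes. So $\chi(\N(W,T))$ is less than the number of components.
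\end{proof}

\begin{corollary}\label{fields}
Condition $(S_r)$ is independent of the field for all clutters of K\"onig defect $k$ if and only if $k\leq1$ or $r\leq2$. The Cohen-Macaulay property is independent of the field for all such clutters if and only if $k\leq1$.
\end{corollary}

\begin{proof}
For $k=0$ the condition in Theorem~\ref{main}(b) does not depend on $K$. For $k=1$ use Theorem~\ref{defect-one}. For $r\leq2$ only $\rH_{-1}$ and $\rH_0$ occur in (\ref{eq-serre}).

Let $k\geq2$ and consider Reisner's example \cite{Rei}, the six-vertex triangulation of the real projective plane. Its minimal non-faces are ten triples, no two of them disjoint. They form a clutter with $\tau=3$ and $\nu=1$. Adding $k-2$ disjoint copies of the complete graph on three vertices gives a clutter of defect $k$. It is Cohen-Macaulay if ${\rm char}\,K\neq2$. In characteristic $2$ it fails $(S_3)$, because the projective plane is one of its links.
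\end{proof}

The next result shows that Corollary~\ref{poly-serre} does not extend to unbounded $r$, unless ${\rm P}={\rm NP}$.

\begin{proposition}\label{hard}
It is coNP-hard to decide whether a clutter of K\"onig defect one, given with a maximum matching, is Cohen-Macaulay.
\end{proposition}

\begin{proof}
Take a Boolean formula in conjunctive normal form, with clauses $\gamma_j$ indexed by $V=\mathbb{Z}/s\mathbb{Z}$, where $s\geq4$. Let $L$ be the set of its variables and their negations. The vertices of $\C$ are the elements of $V$ and two vertices $p_\lambda,p'_\lambda$ for each $\lambda\in L$. The edges are
$$
\{p_\lambda,p'_\lambda\},\qquad\{p_\lambda,p_{\neg\lambda}\},\qquad V\setminus\{j\},\qquad\{p_\lambda\}\cup(V\setminus\{j,j+1\})\ \mbox{ for }\lambda\in\gamma_j.
$$
A vertex cover needs a vertex of each $\{p_\lambda,p'_\lambda\}$ and two vertices of $V$, and all the $p_\lambda$ together with two vertices of $V$ suffice. So $\tau=|L|+2$. The edges that contain no $p_\lambda$ pairwise intersect, so $\nu=|L|+1$. We use the blocks $V$ and $\{p_\lambda,p'_\lambda\}$. By Lemma~\ref{translate}, $\C$ is Cohen-Macaulay if and only if $D_\varepsilon(\Delta_\C/\sigma)=0$ for all $\sigma\in\Sigma$ and all $\varepsilon\geq2$.

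Suppose that $\sigma$ misses $\{p_\lambda,p'_\lambda\}$. The faces of $\Delta_\C/\sigma$ that avoid $p_\lambda$ form a cone with apex $p'_\lambda$, or a void complex. Hence $D_\varepsilon(\Delta_\C/\sigma)\cong D_\varepsilon(\Delta_\C/(\sigma\cup\{p_\lambda\}))$. So we need only consider faces $\sigma$ that meet every $\{p_\lambda,p'_\lambda\}$.

Set $A=\{\lambda\mid p_\lambda\in\sigma\}$. If $A$ contains a variable and its negation, the link is void. Otherwise let $G$ be the graph on $V\setminus\sigma$ whose edges are the sets $\{j,j+1\}\subset V\setminus\sigma$ with $\gamma_j\cap A\neq\emptyset$. A subset of $V\setminus\sigma$ is a non-face of the link exactly when its complement is empty, a vertex, or an edge of $G$. Thus the link is the Alexander dual of $G$, viewed as a simplicial complex, and $D_\varepsilon(\Delta_\C/\sigma)\cong\rH^{\varepsilon-1}(G)$. This is non-zero for some $\varepsilon\geq2$ if and only if $\sigma\cap V=\emptyset$ and $A$ meets every clause. Therefore $\C$ is Cohen-Macaulay if and only if the formula is unsatisfiable.
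\end{proof}

\section{Cohen-Macaulay clutters with edges of bounded size}\label{sec-bounded}

Fix $d\geq2$. A {\it gap\/} of a framed complex $\Gamma$ is a minimal member of $\Sigma\setminus\Gamma$. Each gap of a non-void section $\Gamma[W,T]$ is the intersection of $W$ with a gap of $\Gamma$. Hence upper bounds on the sizes of gaps and of blocks are inherited by sections.

We write oriented faces as exterior products of vertices. For $\sigma\in\Sigma$ there is a chain map from $\Gamma$ to $\Gamma/\sigma$ that sends $G\wedge\sigma$ to $G$ and sends the faces not containing $\sigma$ to zero. It induces a map $D_\varepsilon(\Gamma)\to D_\varepsilon(\Gamma/\sigma)$.

\begin{definition}
A class in $D_\varepsilon(\Gamma)$ is {\it primitive\/} if its image in $D_\varepsilon(\Gamma/\sigma)$ is zero for every non-empty $\sigma\in\Sigma$.
\end{definition}

If $\Gamma\subset\Gamma'\subset\Sigma$, then primitive classes of $\Gamma$ map to primitive classes of $\Gamma'$. We shall bound $q(\Gamma)$ when $\Gamma$ has a non-zero primitive class.

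Let $f$ be a gap of a non-void framed complex $\Gamma$, and let $\Gamma^f\supsetneq\Gamma$ be the subcomplex of $\Sigma$ whose gaps are the other gaps of $\Gamma$. The faces of $\Gamma^f$ outside $\Gamma$ are those that contain $f$. The sequence of the pair therefore gives an exact sequence
\begin{equation}\label{eq-gap}
D_{\varepsilon-1}(\Gamma^f/f)\longrightarrow D_\varepsilon(\Gamma)\longrightarrow D_\varepsilon(\Gamma^f).
\end{equation}
For independence complexes of graphs this sequence was used by Meshulam \cite{Mes}, and the next lemma follows his method.

\begin{lemma}\label{vanishing}
Let the gaps of $\Gamma$ have at most $d$ vertices, and let $\varepsilon\geq0$. If $\Sigma\setminus\Gamma$ contains more than $d\varepsilon$ sets, no two of which meet a common block, then $D_\varepsilon(\Gamma)=0$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is non-void and, after shrinking the given sets, that they are gaps $P_1,\ldots,P_s$. We use induction on $\varepsilon$ and, for fixed $\varepsilon$, on the number of gaps.

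If there are no other gaps, then $\Gamma$ is a join. One factor is the sphere on the blocks that meet $P_1$, with the open star of $P_1$ removed. This factor is acyclic by Alexander duality, and so $\Gamma$ is acyclic.

Otherwise let $f$ be another gap. By induction $D_\varepsilon(\Gamma^f)=0$. At most $d$ of the $P_i$ meet a block that meets $f$. The remaining ones, more than $d(\varepsilon-1)$ in number, are faces of $\Sigma/f$ that are not in $\Gamma^f/f$. Hence $D_{\varepsilon-1}(\Gamma^f/f)=0$, by induction if $\varepsilon\geq1$ and trivially if $\varepsilon=0$. Now apply (\ref{eq-gap}).
\end{proof}

The following lemma is the main step. Its use of Hall's theorem is the one familiar from crown reductions \cite{AK} and from minimal unsatisfiable formulas \cite{AL}. Here one reduction does not suffice, and we compose the chain maps coming from a whole family of them.

\begin{lemma}\label{crown}
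Let $\Gamma$ be a framed complex, let $Z$ be a set of blocks of size at least two, and let $V$ be the union of the other blocks. Let $\mathcal{A}$ be a family of subsets of $V$, called cores. Assume that every gap not contained in $V$ has the form $c\cup\{v\}$ with $c\in\mathcal{A}$. If $\varepsilon\geq0$ and $|Z|>|\mathcal{A}|+\varepsilon$, then every primitive class in $D_\varepsilon(\Gamma)$ is zero.
\end{lemma}

\begin{proof}
Set $j=q-\varepsilon-1$. For $A\subset Z$ let $\Sigma(A)$ be the sphere on the blocks in $A$. We say that a core $c$ is adjacent to $b\in Z$ if $c\cup\{v\}$ is a gap for some $v\in b$.

Step (I): A filtration. Let $L_p$ be the subcomplex of the chain complex of $\Gamma$ spanned by the faces with at most $p$ vertices in $V$. Then $L_{-1}=0$, and $L_p/L_{p-1}$ is a direct sum of complexes $L_\sigma$, one for each face $\sigma\subset V$ of $\Gamma$ with $|\sigma|=p$. Here $L_\sigma$ is the chain complex of
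$$
\Gamma_\sigma=\{G\in\Sigma(Z)\mid\sigma\cup G\in\Gamma\},
$$
shifted by $p$. Say that $\sigma$ kills a vertex $v\notin V$ if $c\cup\{v\}$ is a gap for some core $c\subset\sigma$. Let $h(\sigma)\subset Z$ be the set of blocks that contain a killed vertex. By hypothesis $\Gamma_\sigma$ consists of the faces of $\Sigma(Z)$ with no killed vertex. So it is the join of $\Sigma(Z\setminus h(\sigma))$ with the full simplex on the surviving vertices of the blocks in $h(\sigma)$.

If there is such a surviving vertex, then $\Gamma_\sigma$ is a cone. If not, every face $\sigma\cup G$ with $G\in\Gamma_\sigma$ misses all blocks in $h(\sigma)$, and so has at most $q-|h(\sigma)|$ vertices. Hence
\begin{equation}\label{eq-fibre}
H_j(L_\sigma)=0\quad\mbox{whenever}\quad|h(\sigma)|>\varepsilon.
\end{equation}

Step (II): A family of chain maps. Let $J\subset Z$ with $|J|\leq\varepsilon$. Since $|Z\setminus J|>|\mathcal{A}|$, we can choose a minimal set $A\subset Z\setminus J$ such that fewer than $|A|$ cores are adjacent to blocks of $A$. Then $A\neq\emptyset$. Fix $b_0\in A$. By minimality and Hall's theorem, the blocks of $A\setminus\{b_0\}$ can be matched to distinct adjacent cores. This matching uses all the cores adjacent to $A$.

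For each such core $c$, choose a vertex $v_c$ in its matched block so that $c\cup\{v_c\}$ is a gap. The vertices $v_c$ lie in distinct blocks of size at least two, so some facet $F$ of $\Sigma(A)$ contains all of them. Note that $F\neq\emptyset$. A face of $\Gamma/F$ misses the blocks of $A$, and it contains no core adjacent to $A$. Therefore
$$
(\Gamma/F)*\Sigma(A)\subset\Gamma.
$$
Let $\zeta$ be the fundamental cycle of $\Sigma(A)$ in which $F$ has coefficient $1$. Define a chain map $\pi_J$ from $\Gamma$ to itself by $\pi_J(G\wedge F)=G\wedge\zeta$, and by $\pi_J=0$ on the faces that do not contain $F$. It factors through the chain map to $\Gamma/F$, so it annihilates primitive classes.

The map $\pi_J$ does not change the part of a face that lies in $V$. Hence it preserves each $L_p$ and acts on each summand $L_\sigma$. If $h(\sigma)=J$, then $\Sigma(A)$ is a join factor of $\Gamma_\sigma$. In that case every homology class of $L_\sigma$ is represented by a cycle $\sigma\wedge z\wedge\zeta$, where $z$ involves no block of $A$, and $\pi_J$ fixes this cycle. Thus $\pi_J$ is the identity on $H_j(L_\sigma)$ when $h(\sigma)=J$.

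Step (III): Conclusion. Let $\psi$ be the composition, in any order, of the maps ${\rm id}-\pi_J$ for all $J\subset Z$ with $|J|\leq\varepsilon$. By (\ref{eq-fibre}) and Step (II), $\psi$ is zero on every $H_j(L_\sigma)$, and hence on every $H_j(L_p/L_{p-1})$. The exact sequence
$$
H_j(L_{p-1})\to H_j(L_p)\to H_j(L_p/L_{p-1})
$$
shows that if $\alpha\in D_\varepsilon(\Gamma)$ comes from $H_j(L_p)$, then $\psi(\alpha)$ comes from $H_j(L_{p-1})$. So $\psi$ is nilpotent on $D_\varepsilon(\Gamma)$. But $\psi(\alpha)=\alpha$ when $\alpha$ is primitive, and therefore $\alpha=0$.
\end{proof}

Recall that a {\it sunflower\/} is a family of sets in which all intersections of two distinct members are equal.

\begin{proposition}\label{kernel}
Let $\Gamma$ be a framed complex whose blocks and gaps have at most $d$ vertices, and let $\varepsilon\geq1$. If $D_\varepsilon(\Gamma)$ contains a non-zero primitive class $\alpha$, then $q(\Gamma)\leq(d^6\varepsilon)^{d-1}$. If moreover $d=2$, then $q(\Gamma)\leq13\varepsilon$.
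\end{proposition}

\begin{proof}
We may assume that all blocks have at least two vertices. Consider the complexes between $\Gamma$ and $\Sigma$ whose gaps have at most $d$ vertices and in which $\alpha$ has non-zero image. Replacing $\Gamma$ by a maximal one, we may assume that $\alpha$ maps to zero in $D_\varepsilon(\Gamma^f)$ for every gap $f$. By (\ref{eq-gap}) we then have $D_{\varepsilon-1}(\Gamma^f/f)\neq0$ for every gap $f$.

We first show that a sunflower of gaps $f_1,\ldots,f_s$ has at most $S=d^3\varepsilon$ members. The sets $f_1,f_2\setminus f_1,\ldots,f_s\setminus f_1$ are non-empty and pairwise disjoint. The blocks that meet any one of them contain at most $d^2$ vertices in all. Choosing greedily and starting with $f_1$, we find at least $s/d^2$ of these sets such that no two meet a common block. The chosen sets other than $f_1$ are faces of $\Sigma/f_1$ that are not in $\Gamma^{f_1}/f_1$. Lemma~\ref{vanishing} gives $s/d^2-1\leq d(\varepsilon-1)$, and so $s\leq S$.

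Next we use the argument of Erd\H{o}s and Rado \cite{ErR}. Let $t\geq2$, and consider a family of pairwise incomparable sets of size at most $t$, any two sharing at most $t-2$ vertices, in which every sunflower has at most $S$ members. We claim that it has at most $(t!/2)S^{t-1}$ members. For $t=2$ the family is itself a sunflower. For $t>2$ we may assume that its members are non-empty. A maximal disjoint subfamily covers at most $tS$ vertices, and every member contains one of these. The members through a given vertex, with that vertex removed, form a family of the same kind for $t-1$. The claim follows by induction.

Now, as in \cite{AK}, let $\mathcal{G}$ be a maximal family of gaps any two of which share at most $d-2$ vertices. Since $d!/2\leq d^{d-2}$, the claim gives
$$
d\,|\mathcal{G}|\leq M:=(dS)^{d-1}=(d^4\varepsilon)^{d-1}.
$$
At most $M$ blocks meet a member of $\mathcal{G}$. Let $V$ be their union and let $Z$ be the set of the other blocks. Let $\mathcal{A}$ be the family of $(d-1)$-element subsets of members of $\mathcal{G}$, so that $|\mathcal{A}|\leq M$. By the maximality of $\mathcal{G}$, a gap not contained in $V$ contains a member of $\mathcal{A}$, and it has exactly one further vertex. Lemma~\ref{crown} gives $|Z|\leq M+\varepsilon$. Therefore
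$$
q(\Gamma)\leq(d-1)(2M+\varepsilon)\leq3(d-1)M\leq(d^6\varepsilon)^{d-1}.
$$

For $d=2$, take instead a maximal family of gaps no two of which meet a common block. By Lemma~\ref{vanishing} it has at most $2\varepsilon$ members. They meet at most $4\varepsilon$ blocks, whose union $V$ meets every gap. Lemma~\ref{crown} applies with the at most $8\varepsilon$ singletons of $V$ as cores. Hence $q(\Gamma)\leq4\varepsilon+9\varepsilon$.
\end{proof}

The following clutters show that the exponent $d-1$ cannot be lowered.

\begin{example}\label{lower}
Let $t\geq1$ and let $V$ be the disjoint union of $d-1$ color classes, each of size $2t$. Call a subset of $V$ {\it rainbow\/} if it has exactly one vertex of each color. There are $2N$ rainbow sets, where $N=2^{d-2}t^{d-1}$. Split them into $N$ pairs $\{f,\bar f\}$, and take a new vertex $z_f$ for each rainbow set $f$. The edges of $\C_{d,t}$ are all $d$-element subsets of $V$, the $N$ sets $\{z_f,z_{\bar f}\}$, and the $2N$ sets $f\cup\{z_f\}$.

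The largest faces of its Stanley-Reisner complex have $N+d-1$ vertices, so $\tau=N+(d-1)(2t-1)$. Since $\nu\geq N$, the K\"onig defect is at most $(d-1)(2t-1)$. The graph $\C_{2,t}$ has $\tau=3t-1$ and $\nu=2t$, so its defect is $t-1$.
\end{example}

\begin{proposition}\label{lower-serre}
Over every field, $\C_{d,t}$ satisfies $(S_{N+d-2})$ and is not Cohen-Macaulay.
\end{proposition}

\begin{proof}
Let $\Delta$ be its Stanley-Reisner complex, and let $O$ be the sphere with blocks $\{z_f,z_{\bar f}\}$. Take a face $\sigma_0\cup F$ of $\Delta$, with $\sigma_0\subset V$ and $F\in O$. Let $\Lambda$ be the complex of all $\sigma\subset V$ with $|\sigma|\leq d-1$ such that either $\sigma$ is not rainbow or $z_{\bar\sigma}\in F$.

For $\sigma_0\subset\sigma\subset V$ with $|\sigma|\leq d-1$, consider the complex $\{G\in\lk_OF\mid\sigma\cup F\cup G\in\Delta\}$. It is the whole sphere $\lk_OF$ if $\sigma\in\Lambda$. Otherwise it is void, or it is a cone with apex $z_{\bar\sigma}$. Filtering by the number of vertices in $V$, we see that $\lk_\Delta(\sigma_0\cup F)$ has the same homology as its subcomplex $\lk_\Lambda\sigma_0*\lk_OF$. Thus
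$$
\rH_{j+N-|F|}(\lk_\Delta(\sigma_0\cup F))\cong\rH_j(\lk_\Lambda\sigma_0).
$$
The degrees relevant to (\ref{eq-serre}) are those with $j\leq i:=d-3-|\sigma_0|$, and we may assume that $i\geq-1$. The complex $\lk_\Lambda\sigma_0$ contains the $i$-skeleton of the simplex on $V\setminus\sigma_0$. So its homology vanishes below degree $i$, and $\rH_i$ is spanned by the classes $[f]$ of the cycles $\partial(f\setminus\sigma_0)$, where $\sigma_0\subset f\subset V$ and $|f|=d-1$. Clearly $[f]=0$ if $f\in\Lambda$.

Let $f\supset\sigma_0$ be rainbow and let $w\in V\setminus f$. The identity $\partial\partial((f\setminus\sigma_0)\cup\{w\})=0$ expresses $[f]$ as a signed sum of the classes $[(f\setminus\{v\})\cup\{w\}]$ with $v\in f\setminus\sigma_0$. If $\sigma_0\neq\emptyset$, choose $w$ with the color of a vertex of $\sigma_0$. Then none of these sets is rainbow, and $[f]=0$. If $\sigma_0=\emptyset$, exactly one of them is rainbow, and it follows that the classes of all rainbow sets agree up to sign. They vanish if $F\neq\emptyset$, because then $\Lambda$ contains a rainbow set. Finally, let $\sigma_0=F=\emptyset$. The coloring maps $\Lambda$ to the boundary of the simplex on the $d-1$ colors, and it sends $[f]$ to the fundamental class. So $[f]\neq0$.

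Hence the only non-zero group $\rH_j(\lk_\Delta\sigma)$ with $j<n-\tau-|\sigma|-1$ is $\rH_{N+d-3}(\Delta)$. The result follows from (\ref{eq-serre}).
\end{proof}

\begin{theorem}\label{threshold}
For all $d\geq2$ and $k\geq0$,
$$
\left(\frac{k+1}{3d}\right)^{d-1}\leq r(d,k)\leq\left(d^6(k+1)\right)^{d-1}.
$$
Moreover $r(d,0)=d$ and $k+2\leq r(2,k)\leq12k+13$.
\end{theorem}

\begin{proof}
The value of $r(d,0)$ is given by Corollary~\ref{rd0}.

The upper bounds increase with $k$, so it suffices to consider a clutter $\C$ of defect exactly $k$, with edges of size at most $d$, that is not Cohen-Macaulay. Take the edges of a maximum matching as blocks. For each unmatched vertex $x$ add a block $\{x,x^*\}$, where $x^*$ is a new element that lies in no face. Then $\Delta_\C$ is a framed complex with $q=n-\nu=n-\tau+k$. Each gap is an edge of $\C$ or a singleton $\{x^*\}$, so all blocks and gaps have at most $d$ vertices.

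By Lemma~\ref{translate} some section $\Lambda$ has $D_{k+1}(\Lambda)\neq0$. Choose one with $q(\Lambda)$ least. The links of non-empty faces in $\Lambda$ are sections with smaller $q$, so every class in $D_{k+1}(\Lambda)$ is primitive. By Proposition~\ref{kernel} we have $q(\Lambda)\leq(d^6(k+1))^{d-1}$, and $q(\Lambda)\leq k+(12k+13)$ if $d=2$. By Lemma~\ref{translate} again, $\C$ fails $(S_r)$ as soon as $k+r\geq q(\Lambda)$. This proves both upper bounds.

The general lower bound is trivial if $k<d-1$. Otherwise let $t\geq1$ be the largest integer with $(d-1)(2t-1)\leq k$. Then $3dt\geq(d-1)(2t+1)\geq k+1$. By Example~\ref{lower} and Proposition~\ref{lower-serre},
$$
r(d,k)\geq N+d-1\geq t^{d-1}\geq\left(\frac{k+1}{3d}\right)^{d-1}.
$$
For $d=2$, the graph $\C_{2,k+1}$ has defect $k$ and $N=k+1$, which gives $r(2,k)\geq k+2$.
\end{proof}

\begin{corollary}\label{poly-cm}
Fix $K$, $d$ and $k$. Given a clutter with edges of size at most $d$ and a non-empty matching with $\tau-k$ edges, one can decide in polynomial time whether the clutter is Cohen-Macaulay. For graphs of K\"onig defect at most $k$, the graph alone suffices as input.
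\end{corollary}

\begin{proof}
The defect is at most $k$, so the first statement follows from Theorem~\ref{threshold} and Corollary~\ref{poly-serre}. For a graph, a maximum matching can be found in polynomial time \cite{Edm}. One has $\tau\leq\nu+j$ if and only if some set of at most $j$ vertices becomes a vertex cover after adding one end of each edge of this matching. For a given set this is an instance of $2$-satisfiability. Trying all sets of at most $k$ vertices determines the defect, and then the first statement applies.
\end{proof}

By Proposition~\ref{hard}, the bound on the size of the edges cannot be omitted from this corollary unless ${\rm P}={\rm NP}$. We do not know the best constants in Theorem~\ref{threshold}, even for graphs.

\begin{question}\label{exact}
Is every graph of K\"onig defect $k$ that satisfies $(S_{k+2})$ Cohen-Macaulay?
\end{question}

\end{document}
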